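\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PML}{\mathcal{PML}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Thick Paths from an Outward Map]{Paths of Thick Laminations, and an Outward Map of the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $S$ is a closed oriented surface of genus at least two, $G$ is its mapping class group, and $X_0$ is a point of its Teichm\"uller space $\TT$. Each point of the sphere $\PML$ of projective measured laminations is the vertical lamination of one Teichm\"uller ray issuing from $X_0$. A Teichm\"uller geodesic is \emph{$\epsilon$--thick} if no hyperbolic surface along it has a closed geodesic shorter than $\epsilon$. We write $\LL_\epsilon\subset\PML$ for the set of laminations whose rays are $\epsilon$--thick. Each $\LL_\epsilon$ is compact, and the union of these sets is the set of \emph{cobounded} laminations.

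This article gives a short proof of the following theorem of Chaika and Hensel \cite[Theorem~1.1]{CH}.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is a $\delta>0$ such that any two points of $\LL_\epsilon$ are the endpoints of a path in $\PML$ which stays in $\LL_\delta$.
\end{thm}

As they observe, this has a consequence for the boundary introduced by Cordes \cite{Cor}.

\begin{cor}\label{cor:morse}
Both $\TT$ and $G$ have path-connected Morse boundary.
\end{cor}

The proof in \cite{CH} starts from the path-connectivity of the set of uniquely ergodic laminations, which is established in \cite{Paths} for closed surfaces of genus at least five. It codes a system of such paths by train track splitting sequences and refines the coding inductively, with separate rules near the two endpoints.

We use neither train tracks nor the results of \cite{Paths}, and the argument works in every genus at least two. The one connectivity statement we need, Proposition~\ref{prop:gabai}, says nothing about thickness. It is a weak form of Gabai's theorem on ending lamination space \cite{Gab}, and the appendix proves it directly.

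Our construction also recovers the second theorem of Chaika and Hensel \cite[Theorem~1.3]{CH}.

\begin{thm}\label{thm:markov}
There are a finite set $H\subset G$ and a set $T\subset H\times H$ with the following property. Let $\hat H$ consist of the products $f_1\cdots f_n$ of elements of $H$ with $(f_i,f_{i+1})\in T$ for all $i<n$. For every curve $\gamma_0$, the limit set $\Lambda$ of $\hat H\gamma_0$ in the boundary of the curve graph is path-connected, has more than one point, and lies in some $\LL_\delta$. It is also the limit set of $\hat HX_0$ in the Thurston compactification, and the Teichm\"uller lines joining distinct points of $\Lambda$ are uniformly thick.
\end{thm}

\subsection{Outline of proof}
We build one continuous map $\sigma$ from a Cayley graph of $G$ to itself. It moves every point a bounded distance, and it increases the curve graph distance to the basepoint by at least one. A sequence with bounded steps in $G$ and linear progress in the curve graph converges to a uniformly thick lamination. Thus $\Xi=\lim\sigma^n$ is a continuous map from the Cayley graph to thick laminations.

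Given $\lambda\in\LL_\epsilon$, we follow its Teichm\"uller ray by a path in the Cayley graph and apply $\Xi$. The result is a uniformly thick path from $\Xi(1)$ to $\lambda$.

To define $\sigma$, we multiply each vertex by $\phi^N$ or $\phi^{-N}$, for a fixed pseudo-Anosov $\phi$, choosing a sign which leads away from the basepoint. Each edge is then sent along one of finitely many detours, again chosen to lead away from the basepoint.

\subsection{Outline of paper}
Section~\ref{sec:tools} fixes notation and recalls the standard thickness criterion. Section~\ref{sec:detours} constructs the detours, and Section~\ref{sec:outward} constructs $\sigma$ and proves Theorem~\ref{thm:main}. Sections~\ref{sec:morse} and~\ref{sec:markov} prove Corollary~\ref{cor:morse} and Theorem~\ref{thm:markov}. A reader willing to quote Gabai's theorem does not need the appendix.

\subsection{Acknowledgements}
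Two ideas are taken from \cite{CH}: certifying thickness by progress in the curve graph, and keeping a finite stock of paths so that one of them avoids any given backward direction. Producing paths in a Gromov boundary by repeatedly pushing paths away from a basepoint goes back to Bestvina and Mess \cite{BM}. Wright \cite{Wri} carried this out in the curve graph, without control of thickness, and Cordes and Levcovitz \cite{CL} connect Morse directions in Coxeter groups by a related construction. What is added here is that the pushing can be done by a single map of bounded displacement in the word metric. The appendix uses Gabai's almost filling laminations and escape rays \cite{Gab}.

\section{Tools}\label{sec:tools}

\subsection{Curve Graphs}
The curve graph $(\CC,d)$ of $S$ is Gromov hyperbolic \cite{MM}. Fix a nonseparating curve $o$, and put
\[ |x|=d(o,x),\qquad (x\cdot y)=\tfrac12\big(|x|+|y|-d(x,y)\big). \]
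We recall some facts from \cite[Chapter~III.H]{BH}. The product extends to $\CC\cup\partial\CC$, and $(x\cdot y)\le|x|$ for $x\in\CC$. A sequence converges to $\xi\in\partial\CC$ exactly when its products with $\xi$ tend to infinity. There is a constant $\Delta\geq0$ with
\begin{equation}\label{eq:hyp}
(x\cdot z)\geq\min\{(x\cdot y),(y\cdot z)\}-\Delta
\end{equation}
for all $x,y,z\in\CC\cup\partial\CC$. In particular,
\begin{equation}\label{eq:transfer}
(x\cdot y)\le k\ \text{ and }\ (y\cdot z)>k+\Delta\quad\Longrightarrow\quad(x\cdot z)\le k+\Delta.
\end{equation}
By stability of quasigeodesics, a $\nu$--quasigeodesic sequence $x_0=o,x_1,\ldots$ converges to a point $x_\infty\in\partial\CC$, and there is $R=R(\nu)$ with
\begin{equation}\label{eq:stable}
(x_m\cdot x_n)\geq|x_m|-R\qquad\text{for } m\le n\le\infty.
\end{equation}

A lamination is \emph{filling} if it has positive intersection number with every curve. By Klarreich \cite{Kla}, $\partial\CC$ is the quotient of the set of filling laminations in $\PML$ obtained by forgetting measures. Curves converge to $\xi\in\partial\CC$ exactly when all their accumulation points in $\PML$ are supported on $\xi$.

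A \emph{continuum} is a compact connected set. The next statement is contained in \cite[Theorem~0.1]{Gab} and is proved in the appendix.

\begin{prop}\label{prop:gabai}
If $p,q,\zeta\in\partial\CC$ and $\zeta\notin\{p,q\}$, then $p$ and $q$ lie in a continuum in $\partial\CC\setminus\{\zeta\}$.
\end{prop}

\subsection{Cayley Graphs}
The stabiliser $G_o$ of $o$ is finitely generated, and it has finitely many orbits of nonseparating curves adjacent to $o$. Choose a finite symmetric set $A\subset G$ containing $1$, generators of $G_o$, and for each such orbit an element taking $o$ into it. We can do so with $d(o,so)\le1$ for all $s\in A$. Let $\Gamma$ be the graph with vertex set $G$ and edges $\{g,gs\}$, $s\in A\setminus\{1\}$.

The orbit map $g\mapsto go$ extends to a map $\Gamma\to\CC$ sending each edge to an edge or a vertex. When points of $\Gamma$ appear in $d$, in $|\cdot|$, in a Gromov product, or in a limit in $\partial\CC$, we mean their images under this map. The metric of $\Gamma$ itself is written $d_\Gamma$. Directly from the definitions,
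\begin{equation}\label{eq:length}
|gw|=|g|+|w|-2(g^{-1}\cdot w),\qquad (sg\cdot sw)\le(g\cdot w)+1
\end{equation}
for $g,w\in G$ and $s\in A$.

\begin{lem}\label{lem:lift}
Any $g,h\in G$ are joined by an edge path in $\Gamma$ whose vertices $w$ satisfy $(g\cdot w)\geq(g\cdot h)$.
\end{lem}
\begin{proof}
There is a geodesic $go=v_0,\ldots,v_k=ho$ of nonseparating curves. Indeed, the two neighbours of a separating vertex on a geodesic intersect, so they lie on one side of it, and the vertex can be replaced by a nonseparating curve on the other side.

If $wo=v_i$, then $w^{-1}v_{i+1}=fso$ for some $f\in G_o$ and $s\in A$. So we can walk inside $wG_o$ to $wf$, and then step to $wfs$, which lies over $v_{i+1}$. We finish by walking inside $hG_o$ to $h$. Each vertex $w$ visited lies over the geodesic, so $|h|\le|w|+d(g,h)-d(g,w)$. This is the required inequality.
\end{proof}

\subsection{Teichm\"uller Spaces}
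Cobounded laminations are filling and uniquely ergodic \cite{Mas}. Hence the compact set $\LL_\delta$ injects continuously into $\partial\CC$, and so embeds. We regard it as a subspace of both $\PML$ and $\partial\CC$.

Let $\Psi:\TT\to\CC$ pick out a systole. This map is coarsely Lipschitz and coarsely equivariant \cite{MM}. Along a ray with filling vertical lamination $\lambda$, it converges to $\lambda$ \cite{Kla}. We use the following result of Hamenst\"adt \cite[Theorem~2.1]{Ham05}, \cite{Ham10}. The form of part (ii) incorporates Minsky's stability theorem for thick geodesics \cite{Min}.

\begin{thm}\label{thm:ham}
\begin{enumerate}
\item[(i)] If $\rho$ is an $\epsilon$--thick Teichm\"uller geodesic, then $\Psi\circ\rho$ is a $\nu(\epsilon)$--quasigeodesic.
\item[(ii)] If $\gamma:[0,\infty)\to\TT$ and $\Psi\circ\gamma$ are both $\nu$--quasigeodesics, then every Teichm\"uller segment with endpoints on $\gamma$ stays within a distance of $\gamma$ depending only on $\nu$.
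\end{enumerate}
\end{thm}

For $C\geq1$, call a sequence $x_0=1,x_1,\ldots$ in $\Gamma$ \emph{$C$--steady} if
\[ d_\Gamma(x_n,x_{n+1})\le C\qquad\text{and}\qquad|x_n|-|x_m|\geq\frac{n-m}{C}-C\quad\text{for all }m\le n. \]
Its image in $\CC$ is then a quasigeodesic. In these terms, Theorem~\ref{thm:ham} reads as follows.

\begin{lem}\label{lem:steady}
\begin{enumerate}
\item[(a)] For every $\epsilon$ there is a $C$ such that each $\lambda\in\LL_\epsilon$ is the limit of a $C$--steady sequence in $G$.
\item[(b)] For every $C$ there is a $\delta$ such that each $C$--steady sequence converges to a point of $\LL_\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\rho$ be the ray of $\lambda$. As $G$ acts cocompactly on the $\epsilon$--thick part of $\TT$, there are $g_n\in G$, with $g_0=1$, such that $g_nX_0$ is uniformly close to $\rho(n)$. Proper discontinuity bounds $d_\Gamma(g_n,g_{n+1})$. By (i), the $g_no$ form a uniform quasigeodesic converging to $\lambda$. Finally, \eqref{eq:stable} gives $|g_n|-|g_m|\geq d(g_m,g_n)-2R$ for $m\le n$.

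(b) Replace each term by a nearest vertex $g_n$. The points $g_nX_0$ have bounded steps, and their systoles are uniformly close to $g_no$. So (ii) applies, and the segments $[X_0,g_nX_0]$ stay uniformly close to $\{g_kX_0\}_{k\geq0}$. They are therefore $\delta$--thick, with $\delta$ depending only on $C$. A subsequence converges to a $\delta$--thick ray from $X_0$ which also stays close to $\{g_kX_0\}$. Its vertical lamination is thus $\lim g_no$.
\end{proof}

\section{Detours}\label{sec:detours}
Fix a pseudo-Anosov $\phi$. The sequences $\phi^N$ and $\phi^{-N}$ converge to distinct points $\phi^+,\phi^-\in\partial\CC$ \cite{MM}. Hence there is a $K_0$ with $(\phi^N\cdot\phi^{-N})\le K_0-\Delta$ for all $N\geq0$. By \eqref{eq:hyp},
\begin{equation}\label{eq:sign}
\min\{(u\cdot\phi^N),(u\cdot\phi^{-N})\}\le K_0\qquad\text{for all }u\in G,\ N\geq0.
\end{equation}
Put $K_1=K_0+2\Delta+1$. The terms $2\Delta$ here and in (Far) below are only needed for Theorem~\ref{thm:markov}.

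\begin{prop}\label{prop:detour}
There are $K\geq K_1$, $N\geq 1$, and a finite connected subgraph $F\subset\Gamma$ containing $B=\{s\phi^{N},s\phi^{-N}:s\in A\}$, with the following properties.
\begin{itemize}
\item \textbf{(Far)} Every vertex $w$ of $F$ has $|w|\geq L:=2K+2\Delta+2$.
\item \textbf{(Detour)} If $u\in G$ and $b,b'\in B$ satisfy $(u\cdot b),(u\cdot b')\le K_1$, then $b$ and $b'$ are joined by an edge path in $F$ whose vertices $w$ satisfy $(u\cdot w)\le K$.
\end{itemize}
\end{prop}
\begin{proof}
We first find detours at infinity. This fixes $K$ before $N$ is chosen.

Let $p,q$ belong to the finite set $\{s\phi^+,s\phi^-:s\in A\}$. By Proposition~\ref{prop:gabai}, the continua containing $p$ and $q$ have intersection $\{p,q\}$. By compactness, there are finitely many of them, $Q_1,\ldots,Q_k$, whose intersection lies in the neighbourhood
\[ U=\big\{\xi\in\partial\CC:\max\{(\xi\cdot p),(\xi\cdot q)\}>K_1+2\Delta\big\} \]
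of $\{p,q\}$. We claim that for some $K_2\geq K_1$ and all $u\in G$,
\begin{equation}\label{eq:avoid}
(u\cdot p),(u\cdot q)\le K_1+\Delta\quad\Longrightarrow\quad\sup_{\xi\in Q_j}(u\cdot\xi)\le K_2\ \text{ for some }j.
\end{equation}
If not, there are $u_n$ satisfying the hypothesis, and $\xi_{n,j}\in Q_j$, with $(u_n\cdot\xi_{n,j})\to\infty$ for every $j$. Pass to a subsequence so that each $\xi_{n,j}$ converges. Then $u_n$ converges to each of these limits, hence to a point of $\bigcap Q_j\subset U$. For large $n$, \eqref{eq:hyp} now contradicts the hypothesis on $u_n$. This proves the claim. Take one $K_2$ for all pairs $p,q$, and set $K=K_2+\Delta$.

Next we approximate the continua by paths in $\Gamma$. Choose $N$ so large that $(s\phi^{\pm N}\cdot s\phi^\pm)\geq L+3\Delta$ for all $s\in A$ and both signs. Let $b,b'\in B$, let $p,q$ be corresponding boundary points, and let $Q_j$ be one of the continua chosen for $p,q$. Since $Q_j$ is connected, it contains points $p=\xi_0,\ldots,\xi_m=q$, $m\geq1$, with $(\xi_i\cdot\xi_{i+1})\geq L+3\Delta$. Choose $g_i\in G$ with $(g_i\cdot\xi_i)\geq L+3\Delta$, taking $g_0=b$ and $g_m=b'$. Then $(g_i\cdot g_{i+1})\geq L+\Delta$ by \eqref{eq:hyp}.

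Join each $g_i$ to $g_{i+1}$ by Lemma~\ref{lem:lift}. Using \eqref{eq:hyp} once more, we obtain an edge path from $b$ to $b'$, each of whose vertices $w$ satisfies
\begin{equation}\label{eq:near}
(w\cdot\xi)\geq L\quad\text{for some }\xi\in Q_j.
\end{equation}
Let $F$ be the union of these finitely many paths. It is connected, and \eqref{eq:near} implies (Far).

Suppose that $(u\cdot b),(u\cdot b')\le K_1$. Then \eqref{eq:transfer} gives $(u\cdot p),(u\cdot q)\le K_1+\Delta$. Take $Q_j$ as in \eqref{eq:avoid}. By \eqref{eq:near} and \eqref{eq:transfer}, the vertices of the path built from $Q_j$ satisfy $(u\cdot w)\le K_2+\Delta=K$.
\end{proof}

Fix $K$, $N$ and $F$ from now on. Using \eqref{eq:sign}, choose for each $u\in G$ an element
\[ a(u)\in\{\phi^N,\phi^{-N}\}\qquad\text{with}\qquad(u\cdot a(u))\le K_0. \]

\section{Outward Maps and Thick Paths}\label{sec:outward}
Let $Y$ be a graph with a map to $\Gamma$ sending each edge to an edge or a vertex. We apply our notation to points of $Y$ through this map. For Theorem~\ref{thm:main}, only $Y=\Gamma$ is needed.

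\begin{defin}
A continuous map $\sigma:Y\to Y$ is \emph{outward} if there is a $D\geq1$ such that all $y\in Y$ satisfy:
\begin{itemize}
\item \textbf{(Bounded Steps)} $d_\Gamma(y,\sigma y)\le D$.
\item \textbf{(Progress)} $|\sigma y|\geq|y|+1$.
\end{itemize}
\end{defin}

\begin{prop}\label{prop:outward}
There is an outward map $\sigma:\Gamma\to\Gamma$.
\end{prop}
\begin{proof}
On vertices, put $\sigma(g)=g\,a(g^{-1})$. Consider an edge, name its endpoints $g$ and $gs$, and let $b=a(s^{-1}g^{-1})$. By \eqref{eq:length} we have $(g^{-1}\cdot sb)\le K_0+1$. So (Detour), with $u=g^{-1}$, gives a path in $F$ from $a(g^{-1})$ to $sb$ whose vertices satisfy $(g^{-1}\cdot w)\le K$. Its translate by $g$ runs from $\sigma(g)$ to $gsb=\sigma(gs)$, and we let $\sigma$ map the edge along this translate.

(Bounded Steps) holds because $F$ is finite. By \eqref{eq:length} and (Far), each vertex of the translated path has
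\[ |gw|\geq|g|+L-2K\geq|g|+2. \]
The same bound then holds along its edges. Points $y$ of the original edge have $|y|\le|g|+1$, which gives (Progress).
\end{proof}

\begin{lem}\label{lem:iterate}
Let $\sigma:Y\to Y$ be outward. Then $\Xi(y)=\lim_n\sigma^ny$ defines a continuous map $\Xi:Y\to\partial\CC$. If a sequence $y_k\in Y$ converges to $\lambda\in\partial\CC$, then so does $\Xi(y_k)$.
\end{lem}
\begin{proof}
In $\CC$, follow a geodesic from $o$ to $y$ in steps of length one (the first may be shorter), and continue with $\sigma y,\sigma^2y,\ldots$. The steps have length at most $D$, and each step after the first increases the distance from $o$ by at least one. So this is a quasigeodesic with constants depending only on $D$. Hence $\Xi(y)$ exists, and \eqref{eq:stable} gives a uniform $R$ with
\[ (\sigma^ny\cdot\Xi(y))\geq|\sigma^ny|-R\geq|y|+n-R\qquad\text{for all }n\geq0. \]
Fix $n$. If $y'$ is close enough to $y$, then $d(\sigma^ny,\sigma^ny')\le1$, and so $(\sigma^ny\cdot\sigma^ny')\geq n-1$. By \eqref{eq:hyp} we get $(\Xi(y)\cdot\Xi(y'))\geq n-R-1-2\Delta$. Thus $\Xi$ is continuous. Taking $n=0$ gives
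\[ (\Xi(y_k)\cdot\lambda)\geq\min\{|y_k|-R,\,(y_k\cdot\lambda)\}-\Delta, \]
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ and $D$ come from Proposition~\ref{prop:outward}, and $\Xi$ from Lemma~\ref{lem:iterate}. Let $\lambda\in\LL_\epsilon$. By Lemma~\ref{lem:steady}(a), it is the limit of a $C$--steady sequence $(g_n)$, with $C$ depending only on $\epsilon$. Join consecutive terms by geodesics of $\Gamma$ to get $c:[0,\infty)\to\Gamma$ with $c(n)=g_n$.

For $t\in[n,n+1]$, consider the sequence
\[ g_0,\ \ldots,\ g_n,\ c(t),\ \sigma c(t),\ \sigma^2c(t),\ \ldots. \]
Since $d_\Gamma(g_n,c(t))\le C$ and $\sigma$ is outward, it is $\max\{2C+1,D\}$--steady. By Lemma~\ref{lem:steady}(b), its limit $\Xi(c(t))$ lies in $\LL_\delta$, for some $\delta\le\epsilon$ independent of $\lambda$ and $t$.

By Lemma~\ref{lem:iterate}, $\Xi\circ c$ is continuous and tends to $\lambda$ as $t\to\infty$. So it extends to a path in $\LL_\delta$ from $\Xi(1)$ to $\lambda$. The topologies which $\LL_\delta$ inherits from $\partial\CC$ and $\PML$ agree, so this is a path in $\PML$. Its initial point does not depend on $\lambda$, and the theorem follows by concatenating two such paths.
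\end{proof}

\section{The Morse Boundary}\label{sec:morse}
The Morse boundary of $\TT$ is a direct limit over Morse gauges. Its terms are the spaces of asymptotic classes of rays from $X_0$ having a given gauge, topologised by uniform convergence on compact sets \cite{Cor}. A Teichm\"uller ray is Morse exactly when it is thick, and the $\delta$--thick rays have a common gauge \cite{Min}, \cite[Section~4]{Cor}. The deduction below is the one made in \cite{CH}.

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
Two points of the Morse boundary of $\TT$ are represented by the rays of two laminations in some $\LL_\epsilon$. Join these by a path in $\LL_\delta$. Rays depend continuously on their vertical laminations, so we obtain a path in a single term of the direct limit, and hence in the limit. The Morse boundary of $G$ is homeomorphic to that of $\TT$ by \cite[Theorem~4.12]{Cor}.
\end{proof}

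\section{A Shift of Finite Type}\label{sec:markov}
The map $\sigma$ reads off the backward direction at $g$ from $g^{-1}$. To prove Theorem~\ref{thm:markov}, we read it off from the last step taken.

Let $H$ be the vertex set of $F$. For $f\in H$, let $H(f)$ consist of the vertices reachable from $a(f^{-1})$ by an edge path in $F$ whose vertices satisfy $(f^{-1}\cdot w)\le K$. Put $T=\{(f,w):w\in H(f)\}$, and call a nonempty word in $H$ \emph{admissible} if its consecutive pairs of letters lie in $T$.

\begin{lem}\label{lem:words}
Let an admissible word have product $g$ and last letter $f$.
\begin{enumerate}
\item[(a)] We have $(g^{-1}\cdot f^{-1})>K+\Delta$, and $|gw|\geq|g|+2$ for all $w\in H(f)$.
\item[(b)] If a second admissible word has product $g'=gs$ with $s\in A$, and last letter $f'$, then $s\,a(f'^{-1})\in H(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first inequality holds for one-letter words by (Far). Whenever it holds, \eqref{eq:transfer} gives $(g^{-1}\cdot w)\le K+\Delta$ for $w\in H(f)$. Then \eqref{eq:length} and (Far) give $|gw|\geq|g|+2$, and also
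\[ ((gw)^{-1}\cdot w^{-1})=|w|-(g^{-1}\cdot w)>K+\Delta. \]
So both inequalities follow by induction on the length of the word.

(b) Put $b=a(f'^{-1})$, so that $(b\cdot f'^{-1})\le K_0$. Part (a) and \eqref{eq:transfer} give $(b\cdot g'^{-1})\le K_0+\Delta$. Then \eqref{eq:length} gives $(sb\cdot g^{-1})\le K_0+\Delta+1$. Applying (a) and \eqref{eq:transfer} again, we get $(sb\cdot f^{-1})\le K_1$. Now use (Detour) with $u=f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
The limit set $\Lambda$ does not depend on the curve, so we take $\gamma_0=o$. By (Far) we must have $a(\phi^{\mp N})=\phi^{\pm N}$. Hence the constant words in $\phi^N$ and in $\phi^{-N}$ are admissible, and $\Lambda$ contains $\phi^+$ and $\phi^-$.

By Lemma~\ref{lem:words}(a), the partial products of an infinite admissible word are uniformly steady, so they converge to a point of a fixed $\LL_\delta$. Any sequence of admissible words with lengths tending to infinity has a subsequence converging letter by letter to an infinite admissible word. By \eqref{eq:stable}, the products along this subsequence converge to the limit of that word. Thus $\Lambda$ is the set of limits of infinite admissible words, and $\Lambda\subset\LL_\delta$.

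Let $Y$ be the graph whose vertices are the admissible words, two being adjacent if their products are equal or adjacent in $\Gamma$. Taking products maps $Y$ to $\Gamma$. For a word $W$ with last letter $f$, let $\sigma W$ be $W$ followed by the letter $a(f^{-1})$.

Consider an edge from $W$ to $W'$, with notation as in Lemma~\ref{lem:words}(b) and $b=a(f'^{-1})$. We can walk through words $Ww$, $w\in H(f)$, from $\sigma W$ to the word $W(sb)$. That word has the same product as $\sigma W'=W'b$, so it is adjacent to it. Map the edge along the resulting path. By Lemma~\ref{lem:words}(a), this makes $\sigma:Y\to Y$ outward, exactly as in Proposition~\ref{prop:outward}. Lemma~\ref{lem:iterate} gives a continuous map $\Xi:Y\to\Lambda$ with $\Xi\circ\sigma=\Xi$.

Let $\lambda\in\Lambda$ be the limit of an infinite admissible word with prefixes $W_n$. The words $\sigma W_n$ and $W_{n+1}$ are joined in $Y$ by a path $c_n$ through one-letter extensions of $W_n$. Then $\Xi\circ c_n$ runs from $\Xi(W_n)$ to $\Xi(W_{n+1})$, and these paths converge uniformly to $\lambda$ by Lemma~\ref{lem:iterate}. Their concatenation joins $\Xi(W_1)$ to $\lambda$. The one-letter words span a connected subgraph of $Y$, because $F$ is connected. So $\Lambda$ is path-connected.

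Suppose next that $g_k\in\hat H$ and $g_ko\to\lambda\in\Lambda$. Since $\lambda$ is uniquely ergodic, $g_ko\to\lambda$ in $\PML$. The length of $g_ko$ on $g_kX_0$ is constant, so any accumulation point $\mu$ of $g_kX_0$ in the Thurston boundary has $i(\mu,\lambda)=0$, and hence equals $\lambda$. Every sequence of distinct elements of $\hat H$ has a subsequence of this kind. Therefore $\Lambda$ is the limit set of $\hat HX_0$.

For the last assertion we use Rafi's theorem \cite{Raf} (see also \cite{KL}): thickness of a Teichm\"uller ray or line is equivalent, with uniform control of constants, to a bound on all proper subsurface projection distances between its ends. For $\lambda\in\LL_\delta$, it bounds the projection distances between $X_0$ and $\lambda$. The triangle inequality then bounds those between any two points of $\LL_\delta$, and the converse direction makes the line joining them uniformly thick.
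\end{proof}

\section{Appendix: Continua of filling laminations}
Here we prove Proposition~\ref{prop:gabai} directly. For $M\subset\PML$, let $Z(M)$ be the set of laminations having intersection number zero with some element of $M$. Then $M\subset Z(M)$, and $Z(M)$ is compact if $M$ is. Moreover, $M$ misses $Z(M')$ exactly when $M'$ misses $Z(M)$.

Dehn--Thurston coordinates \cite[Theorem~3.1.1]{PH} identify the space of measured laminations with a product of planes, one for each curve $\beta$ of a pants decomposition. A lamination lies in $Z(\beta)$ exactly when its $\beta$--coordinate lies on a certain ray from the origin, and its position on that ray is the weight it gives to $\beta$. So $Z(\beta)\cap Z(\beta')$ has codimension two for distinct disjoint curves $\beta,\beta'$. Let $\mathcal A\subset\PML$ be the complement of all these countably many closed sets. By \cite[Theorems~III.2 and~IV.4]{HW} we have:
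\begin{itemize}
\item \textbf{(General Position)} If $U\subset\PML$ is open and connected, then $U\cap\mathcal A$ is connected.
\end{itemize}

The set $\mathcal A$ contains the filling laminations. Any other element has the form $\mu+t\beta$ with $t\geq0$, where $\beta$ is a curve and $\mu$ consists of one minimal lamination $\mu_\Sigma$ filling each component $\Sigma$ of $S\setminus\beta$. (No such $\Sigma$ is a pair of pants.)

The complement of $\mu_\Sigma$ in $\Sigma$ consists of ideal polygons and crowns. Hence a complete geodesic which meets $\Sigma$ and does not cross $\mu$ has $\mu_\Sigma$ in its closure. It follows that $Z(\mu+t\beta)$ consists of the laminations supported in $\mu\cup\beta$, whatever the value of $t\geq0$.

\begin{lem}\label{lem:one-curve}
Let $M\subset\PML$ be compact, let $U$ be a component of $\PML\setminus Z(M)$, and let $\alpha$ be a curve. Then $(U\cap\mathcal A)\setminus Z(Z(\alpha))$ is connected.
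\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of curves $\beta$ with $i(\alpha,\beta)=0$. If $\alpha$ crosses $\beta$, it also crosses each $\mu_\Sigma$ above. So a point of $\mathcal A$ lies in $Z(Z(\alpha))$ exactly when it lies in $Z(\beta)$ for some $\beta\in\mathcal B$.

For $\beta\in\mathcal B\setminus\{\alpha\}$, let $\Sigma_\beta$ be the component of $S\setminus\beta$ containing $\alpha$, and put $r(\beta)=|\chi(\Sigma_\beta)|$. Put $r(\alpha)=0$, and
\[ Z_k=\bigcup_{\beta\in\mathcal B,\ r(\beta)\le k}Z(\beta),\qquad U_k=(U\cap\mathcal A)\setminus Z_k. \]
We show by induction that $U_k$ is connected. The case $k=-1$ is (General Position), and the case $k=|\chi(S)|$ is the lemma.

It suffices to find, for each $\lambda\in U_{k-1}$, an open neighbourhood $V\subset U$ such that $V\setminus Z_k$ is open, connected and dense in $V$. Indeed, these neighbourhoods cover the connected set $U_{k-1}$, so the union $O$ of the sets $V\setminus Z_k$ is open and connected. Then $U_k=O\cap\mathcal A$ is connected by (General Position).

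If $\lambda\notin Z(Z(\alpha))$, a small ball will do. Otherwise $\lambda=\mu+t\beta$ with $\beta\in\mathcal B$ and $r(\beta)\geq k$. Let $I=\{\mu+t'\beta:0\le t'\le t\}$. Since $Z$ is constant along $I$, this segment misses $Z(M)$, and so lies in $U$.

We claim that some neighbourhood of $I$ misses $Z(\beta')$ for all $\beta'\in\mathcal B\setminus\{\beta\}$ with $r(\beta')\le k$. If $\beta=\alpha$, there are no such curves. Otherwise each of them meets $\Sigma_\beta$, since a curve on the other side of $\beta$ has larger $r$. Suppose that $\beta_j$ are such curves, and that $\lambda_j\in Z(\beta_j)$ converge to a point of $I$. Pass to a Hausdorff limit of the geodesics $\beta_j$. Transverse crossings are stable, and the supports of the $\lambda_j$ accumulate on all of $\mu$, so this limit crosses neither $\alpha$ nor $\mu$. It meets $\Sigma_\beta$, because every $\beta_j$ has a point of $\Sigma_\beta$ outside a fixed collar of $\beta$. It therefore contains $\mu_{\Sigma_\beta}$, which does cross $\alpha$. This contradiction proves the claim.

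So for a small neighbourhood $V$ of $I$, the set $V\cap Z_k$ is either empty or equal to $V\cap Z(\beta)$. In coordinates for a pants decomposition containing $\beta$, the segment $I$ is an initial segment of the ray in the $\beta$--plane, times a point. Let $V$ be the projectivisation of the product of a thin convex neighbourhood of that segment with a small ball. The ray only cuts a slit in the convex neighbourhood. Hence $V\setminus Z(\beta)$ is open, connected and dense in $V$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gabai}]
Lift $p$ and $q$ to $\PML$, and list all curves as $\alpha_1,\alpha_2,\ldots$. Let $M_0$ be the simplex of projective measures on $\zeta$. Then $Z(M_0)=M_0$, and an embedded simplex does not separate the sphere.

Suppose that $M_{j-1}$ is compact and that $p,q$ lie in one component of $\PML\setminus Z(M_{j-1})$. By Lemma~\ref{lem:one-curve}, they lie in one component of the open set $\PML\setminus Z(M_{j-1}\cup Z(\alpha_j))$. Join them there by a path $P_j$. The compact set $Z(P_j)$ misses $M_{j-1}\cup Z(\alpha_j)$, so it misses a compact neighbourhood $M_j$ of that set. Then $P_j$ misses $Z(M_j)\supset M_j$, and the induction continues.

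The $M_j$ increase. So a Hausdorff limit of a subsequence of the $P_j$ is a continuum containing $p$ and $q$ which misses the interior of every $M_j$. It thus misses $M_0$ and every $Z(\alpha_j)$, and so consists of filling laminations not supported on $\zeta$. Its image in $\partial\CC$ is the required continuum.
\end{proof}

\end{document}
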